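\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\QCyl}{\overline{\mathrm{Cyl}}{}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Coh}{{\mathscr{C}oh}}
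\newcommand{\Cat}{{\mathscr{C}at}}
\newcommand{\Sets}{{\mathscr{S}ets}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\stimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\sc A twisted product of $d$-categories\\ and a contractible $(d+1)$-operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Small dg categories, dg functors, and the complexes of coherent natural transformations form an algebra over a contractible 2-operad. One such operad is due to D.~Tamarkin [T]; another was built by B.~Shoikhet [Sh2] from the twisted tensor product of dg categories. The corresponding problem for dg $d$-categories is raised in [PS] for $d=2$, and in [Sh4] for all $d$.

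We solve this problem for strict dg $d$-categories. For every $d\ge 1$ and every commutative ring $\k$, we construct a contractible dg $(d+1)$-operad acting on the $(d+1)$-graph of small dg $d$-categories, whose top level consists of the complexes of coherent transformations. The construction rests on a twisted product of a pasting diagram with a simplicial presheaf on Joyal's category $\Theta_d$. We determine the homotopy type of this product and deduce the contractibility from it.}
\end{center}}

\section{\sc Introduction}

\subsection{}
In this paper, we extend to all dimensions the theorem that dg categories form a weak 2-category. Let us recall that theorem. The coherent natural transformations between dg functors $F,F'\colon C\to D$ are the Hochschild cochains of $C$ with coefficients in the bimodule $D(F-,F'-)$. Their vertical composition is strict, whereas the interchange law with the horizontal composition holds only up to homotopy. All the higher homotopies are organised by a 2-operad in the sense of Batanin [Ba1].

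\begin{theorem}[{[T]; [Sh2, Th.~1.2]}]\label{thold}
A contractible dg 2-operad acts on the 2-graph of small dg categories over a field, dg functors, and coherent natural transformations.
\end{theorem}

In [Sh2], the components of the operad are Hom complexes in the iterated twisted tensor products
\begin{equation}\label{eqold}
I_{n_k}\widetilde{\otimes}\big(\cdots\widetilde{\otimes}(I_{n_2}\widetilde{\otimes}I_{n_1})\big)
\end{equation}
of linear interval categories. Their contractibility comes from the comparison of $\widetilde\otimes$ with $\otimes$ proven in [Sh1]. The two operads are compared in [Sh3].

\subsection{}
Let $\k$ be a commutative ring. A dg 0-category is a complex of $\k$-modules, and a {\it dg $d$-category} is a small category enriched in dg $(d-1)$-categories. For instance, a strict monoidal dg category is a dg 2-category with one object. With their strict functors, strict natural transformations, strict modifications, and so on, dg $d$-categories form a (large) dg $(d+1)$-category $\Cat_d(\k)$.

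The complex of $(d+1)$-morphisms between parallel $d$-morphisms $\eta,\theta$ of $\Cat_d(\k)$ has a derived version $\Coh(\eta,\theta)$, the complex of {\it coherent transformations}. It is the totalization of a functor $S\mapsto\coh^S(\eta,\theta)$ on the category $\Theta_d$ of pasting diagrams. An element of $\coh^S(\eta,\theta)$ is a multilinear function whose arguments are $d$-morphisms arranged in the shape $S$; see Section \ref{seccoh}. For $d=1$ this is the Hochschild complex above. For $d=2$ such complexes were introduced by Panero and Shoikhet [PS], under the name of derived modifications.

Replacing the top level of $\Cat_d(\k)$ by these complexes, we get a dg $(d+1)$-graph $\Cat_d^\coh(\k)$. Our main result is the following.

\begin{theorem}\label{thmain}
For every $d\ge 1$ and every commutative ring $\k$, there is a $d$-terminal dg $(d+1)$-operad $\OO_d$ with the following properties.
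\begin{itemize}
\item[(i)] $\OO_d$ is contractible: there is a map of operads $p\colon\OO_d\to\k$ which is a quasi-isomorphism in every arity.
\item[(ii)] $\OO_d$ acts on $\Cat_d^\coh(\k)$.
\item[(iii)] The action extends the strict compositions: the canonical map $\Cat_d(\k)\to\Cat_d^\coh(\k)$ is a map of $\OO_d$-algebras, where $\OO_d$ acts on the source through $p$.
\end{itemize}
\end{theorem}

The action is on the complexes themselves, and no cofibrancy or flatness is required of the dg $d$-categories. The operations are given by universal formulas, built from compositions of morphisms, the given functors and transformations, and evaluation of cochains.

Denote by $\Hoch_d(C)$ the complex $\Coh(\id,\id)$, where $\id$ is the identity $d$-morphism of the identity functor of $C$.

\begin{coroll}\label{cordeligne}
Let $\k$ be a field of characteristic $0$. For any dg $d$-category $C$, the action of $\OO_d$ makes $\Hoch_d(C)$ an $E_{d+1}$-algebra in the $\infty$-category of complexes.
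\end{coroll}

\subsection{}
The closest earlier results for $d\ge2$ are these. In [PS] the 3-graph of dg bicategories is constructed, an $E_2$-structure on $\Hoch_2(C)$ is obtained, and an $E_3$-structure is conjectured. For the smaller Davydov--Yetter complex, an $E_3$-structure is given in [BD].

In [Sh4], Shoikhet constructs a $\Theta_d$-colored $(d+1)$-operad $\mathbf{seq}_d$ of higher lattice paths and proves its contractibility for all $d$. Its action is announced there, on the 3-graph of [PS] for $d=2$ and on the single complex $\Hoch_d(C)$ for general $d$, with the proofs deferred to later papers. To our knowledge, no contractible operad has been proven to act on $\Cat_d^\coh(\k)$ for any $d\ge2$. Our construction does not use $\mathbf{seq}_d$.

In the $\infty$-categorical setting, there are internal Homs for enriched $\infty$-categories [GH], and Lurie's theorem on centers of $E_d$-algebras [L, Sect.~5.3]. These results are not statements about operations on the cochain complexes considered here.

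\subsection{}
Let us describe the proof. We define a twisted product $V\stimes^{\bS}X$, where $V\in\Theta_d$, $X$ is a simplicial presheaf on $\Theta_d$, and $\bS$ assigns a shape $S_\nu\in\Theta_d$ to each generating $d$-cell $\nu$ of $V$. It is the universal recipient of a $V$-diagram of cochains of shapes $S_\nu$. We prove that its homotopy colimit over all $\bS$ is equivalent to $V\times X$ (Theorem \ref{thtype}).

Next we iterate the twisted product as in \eqref{eqold}, inserting a fibrant replacement monad after each step. The operations are defined as natural transformations from a cylinder to this iterated product. Naturality makes the operadic composition strictly associative. The fibrant replacements let us compute the homotopy type without describing the cells of freely generated strict $d$-categories. The outcome holds for any enrichment.

\begin{theorem}\label{thcolored}
There is a $\Theta_d$-colored $d$-terminal $(d+1)$-operad $\M$ in simplicial sets such that:
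\begin{itemize}
\item[(i)] $\hocolim_{\bS}\M(U)(\bS;T)$ is weakly contractible, for every arity $U\in\Theta_{d+1}$ and every output color $T\in\Theta_d$;
\item[(ii)] for every bicomplete closed symmetric monoidal category $\VV$, the operad $\pi_0\M$ acts on the objects $\coh^S(\eta,\theta)$ of cochains of $\VV$-enriched $d$-categories.
\end{itemize}
\end{theorem}

The operad $\OO_d$ is obtained from $\M$ by condensation of the colors, a method of [MS], [T], [BB]. The passage from an iterated product to a higher operad follows [Sh2] and [BCW], and the use of algebras over a fibrant replacement monad as weak higher categories goes back to [N].

\subsection{}
The operads of Theorem \ref{thold} have two advantages over $\OO_d$. They are explicit, whereas $\OO_d$ involves the small object argument. They are also pruned and reduced, so that whiskering is strict, whereas $\OO_d$ is indexed by all $(d+1)$-trees, as in [Ba1]. There is a reason for the second difference: already for $d=2$, the evident whiskerings of coherent transformations violate the identities imposed by a pruned reduced operad (Remark \ref{remunits}). We do not treat bicategories or weak functors.

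\subsection{\sc Organisation of the paper}
Section \ref{sec2} introduces the insertion of one pasting diagram into another, and the cylinders built from it. In Section \ref{sec3} we define coherent transformations and the twisted product, and find the homotopy type of the latter. Section \ref{sec4} contains the construction of $\M$ and the proof of Theorem \ref{thcolored}. In Section \ref{sec5} we deduce Theorem \ref{thmain} and Corollary \ref{cordeligne}.

Appendix \ref{appA} gives the proof of Theorem \ref{thkey}, our main technical statement. Appendix \ref{appB} fixes the conventions on higher operads.

\section{\sc Pasting diagrams and cylinders}\label{sec2}
Here we set up the combinatorics of $\Theta_d$ and a model structure on its simplicial presheaves. Then we define the cylinders which corepresent cochains.

\subsection{\sc Pasting diagrams}
A {\it $d$-category} is a small strict $d$-category in sets, and functors are strict. A {\it cell} is a $d$-morphism, possibly an identity. We write $A^-\subset A$ for the result of discarding all non-identity cells, and identify it with the underlying $(d-1)$-category of $A$.

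The only object of $\Theta_0$ is the one-element set. An object of $\Theta_d$ is a $d$-category $T=[T_1,\dots,T_n]$, with $n\ge0$ and {\it columns} $T_r\in\Theta_{d-1}$. Its objects are $0,\dots,n$, and $T(i,j)$ is $T_{i+1}\times\dots\times T_j$ for $i\le j$ and is empty otherwise. The morphisms of $\Theta_d$ are all functors [Be2]. Thus a map
$$x\colon[R_1,\dots,R_q]\to[T_1,\dots,T_n]$$
consists of a monotone map on objects, and of maps $x^r\colon R_a\to T_r$ for $x(a-1)<r\le x(a)$.

A cell of $T$ has the form $c=(i,j;c_{i+1},\dots,c_j)$, where $c_r$ is a cell of $T_r$. Define recursively:
\begin{itemize}
\item the {\it total cell} $\omega_T=(0,n;\omega_{T_1},\dots,\omega_{T_n})$;
\item the set $\F(T)$ of {\it balls}, which are the cells $(r-1,r;\nu)$ with $\nu\in\F(T_r)$;
\item the subdiagram $T_c=[(T_{i+1})_{c_{i+1}},\dots,(T_j)_{c_j}]\subset T$ spanned by $c$;
\item the {\it globe} $G_d=[G_{d-1}]$.
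\end{itemize}
For $d=0$, the one-element set is the globe, and its element is the total cell and the only ball. A map is {\it active} if it preserves the total cell.

From now on $d\ge1$ is fixed, $\Theta=\Theta_d$, and $G=G_d$. Cells of $A$ are identified with functors $G\to A$. The {\it support} $|c|$ of a cell of $T$ is the set of balls lying in $T_c$; it equals $\F(T_c)$. The following standard facts are read off from the recursive definitions.
\begin{itemize}
\item[(P1)] $T$ is obtained from $T^-$ by freely adjoining the balls. A cell of $T$ is determined by its source and target.
\item[(P2)] The total cell of $T_c$ is $c$, and $T_{\omega_T}=T$. If $c'\in T_c$, then $(T_c)_{c'}=T_{c'}$. A map $x\colon R\to T$ sends $R_c$ into $T_{x(c)}$.
\item[(P3)] A cell is an identity if and only if its support is empty. The support of a composite is the disjoint union of the supports of the factors. In particular, $|x(c)|=\coprod_{m\in|c|}|x(m)|$.
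\item[(P4)] For each $m\in\F(R)$, exactly one map $\chi_m\colon R\to G$ sends $m$ to the ball of $G$. All other maps $R\to G$ factor through $G^-$.
\end{itemize}

\subsection{\sc Insertion}
\begin{lemma}\label{lemins}
Let $R,S\in\Theta$ and $m\in\F(R)$. There is an object $R[S]=R[S]_m$ of $\Theta$ such that, naturally in $T\in\Theta$,
\begin{equation}\label{eqins}
\Theta(R[S],T)=\{(x,\sigma)\mid x\colon R\to T,\ \ \sigma\colon S\to T_{x(m)}\}.
\end{equation}
The canonical map $R\to R[S]$ is active. For $S=G$, the canonical map $S\to R[S]$ is a ball of $R[G]$, which we call central.
\end{lemma}
\begin{proof}
We use induction, starting with the trivial case $d=0$. Let $m$ lie in the column $R_j$, and let $S=[S_1,\dots,S_l]$. Set
$$R[S]=\big[R_1,\dots,R_{j-1},\ R_j,\ R_j[S_1],\dots,R_j[S_l],\ R_j,\ R_{j+1},\dots,R_q\big].$$
On objects, a map $R[S]\to T$ is a sequence
$$x_0\le\dots\le x_{j-1}\le s_0\le\dots\le s_l\le x_j\le\dots\le x_q .$$
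For $s_{i-1}<r\le s_i$ it includes a map $R_j[S_i]\to T_r$. By induction, this is a pair $x^r\colon R_j\to T_r$, $\sigma^r\colon S_i\to(T_r)_{x^r(m)}$. For every other $r$ with $x_{a-1}<r\le x_a$, it includes a map $x^r\colon R_a\to T_r$. These are exactly the data of a pair $(x,\sigma)$. The last two claims follow from the formula by the same induction.
\end{proof}

By \eqref{eqins}, $R[S]$ is a functor of $S$. Moreover, a map $\phi\colon R'\to R$ with $m\in|\phi(m')|$ induces $R'[S]_{m'}\to R[S]_m$, which corepresents $(x,\sigma)\mapsto(x\phi,\sigma)$. Indeed, $T_{x(m)}\subset T_{x\phi(m')}$ by (P2). These maps are compatible with composition and with the canonical maps from $R$ and $S$.

\subsection{\sc Segal equivalences}
Let $\PP$ be the category of simplicial presheaves on $\Theta$. Write $X_R$ for the value of $X$ at $R$, and $\Map$ for the mapping space. We identify a $d$-category $A$ with its nerve $R\mapsto\Hom(R,A)$, a discrete object of $\PP$. The nerve functor is fully faithful [Be1,2]. Homotopy colimits are those of Bousfield and Kan.

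Call a simplicial functor from $\PP$ to $\PP$, or to simplicial sets, {\it exact} if it preserves colimits, tensors with simplicial sets, and levelwise weak equivalences.

Call a subpresheaf of $T\in\Theta$ {\it closed} if it is a union of subdiagrams $T_c$. By (P2), a map $x\colon R\to T$ factors through $T_c$ if and only if $x(\omega_R)\in T_c$. Hence closed subpresheaves correspond to the sets of cells which contain, with $c$, all cells of $T_c$. They are finite in number and stable under intersection. Each of them is empty, or is some $T_c$, or is the union of two smaller ones. An example is
$$\Sp\,T=T^-\cup\bigcup_{\nu\in\F(T)}T_\nu ,$$
which is obtained from $T^-$ by attaching, for each ball, a copy of $G$ along $G^-$.

The {\it Segal model structure} on $\PP$ is the left Bousfield localization of the injective model structure at the inclusions $\Sp\,T\to T$; see [H] for the general theory. It is combinatorial and simplicial, and its cofibrations are the monomorphisms. An object $Y$ is fibrant if it is injectively fibrant and all maps $Y_T\to\Map(\Sp\,T,Y)$ are weak equivalences. Note that we impose the Segal condition only for the top cells.

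The weak equivalences will be called {\it Segal equivalences}. They are stable under homotopy colimits and satisfy the gluing lemma. Between fibrant objects they are the levelwise equivalences.

\begin{lemma}\label{lemseg}
\begin{itemize}
\item[(i)] Every $d$-category $B$ is fibrant, and $\Hom(-,B)$ sends Segal equivalences to bijections.
\item[(ii)] A Segal equivalence is a weak equivalence at every $R$ without balls.
\item[(iii)] If $Y\subset T$ is closed and contains $\Sp\,T$, then $Y\to T$ is a Segal equivalence.
\item[(iv)] If a simplicial transformation of exact functors is a levelwise (resp., Segal) equivalence on the representables, then it is so on all of $\PP$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A discrete presheaf is injectively fibrant, since maps into it factor through $\pi_0$. The Segal condition for $B$ follows from (P1). The spaces $\Map(X,B)$ are discrete, which gives the second claim.

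(ii) Evaluation at $R$ is left Quillen for the injective structure, and it sends each $\Sp\,T\to T$ to an isomorphism. So it is left Quillen for the localization, in which all objects are cofibrant.

(iii) We claim that $Y\cap\Sp\,T\to Y$ is a Segal equivalence for every closed $Y$. This is trivial for empty $Y$. For $Y=T_c$ the map is $\Sp\,T_c\to T_c$. For a union $Y'\cup Y''$ of smaller closed subpresheaves, apply induction to $Y'$, $Y''$, $Y'\cap Y''$, and use the gluing lemma. Now (iii) follows by the 2-out-of-3 property.

(iv) The realization of the bar construction $n\mapsto\coprod_{T_0\to\dots\to T_n}T_0\times X_{T_n}$ maps to $X$ by a levelwise equivalence. Exact functors commute with this realization, and both classes of equivalences are stable under tensors, coproducts and realizations.
\end{proof}

The next lemma is known, $\Theta$ being a strict test category [CM]. Insertion gives a short proof.

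\begin{lemma}\label{lemsift}
For every $n\ge0$, homotopy colimits of simplicial sets over $(\Theta^\op)^n$ commute with finite products up to weak equivalence.
\end{lemma}
\begin{proof}
Taking one variable at a time, we may assume $n=1$. The empty product is preserved because $\Theta$ has a terminal object. For two factors, Lemma \ref{lemseg}(iv) reduces us to representables $T,T'$. So we must show that the category of triples $(S,\sigma\colon S\to T,\sigma'\colon S\to T')$ is contractible. Its endofunctor
$$(S,\sigma,\sigma')\mapsto\big(G[S],(\omega_T,\sigma),(\omega_{T'},\sigma')\big)$$
receives natural transformations from the identity and from the constant functor $(G,\omega_T,\omega_{T'})$.
\end{proof}

\subsection{\sc The cylinders}
For $S\in\Theta$ and $X\in\PP$, set
\begin{equation}\label{eqcyl}
(\Cyl^SX)_R=(G^-\times X)_R\ \sqcup\coprod_{m\in\F(R)}X_{R[S]_m}.
\end{equation}
A map $\phi\colon R'\to R$ acts on the summand $m$ as follows. Suppose $m\in|\phi(m')|$ for some ball $m'$, which is unique by (P3). Then the summand goes to the summand $m'$, along $R'[S]\to R[S]$. Otherwise it goes to $\{\chi_m\phi\}\times X_{R'}\subset(G^-\times X)_{R'}$, along $R'\to R\to R[S]$.

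Thus $\Cyl^S$ is an exact functor, contravariant in $S$. By (P4), the maps $R\to R[S]$ give a projection $\Cyl^SX\to G\times X$, which is the identity on $G^-\times X$.

\begin{lemma}\label{lemcyl}
The map $\hocolim_{S\in\Theta^\op}X_{R[S]}\to X_R$ is a weak equivalence, for all $X$, $R$, $m$.
\end{lemma}
\begin{proof}
Both sides are exact in $X$, so let $X=T$. By \eqref{eqins}, the fiber over $x\in T_R$ is $\hocolim_S\Theta(S,T_{x(m)})$, which is contractible.
\end{proof}

The map $(\omega_S,\id_S)\colon G[S]\to S$ induces $X_S\to(\Cyl^SX)_G$, that is, a map
\begin{equation}\label{eqgen}
G\times X_S\to\Cyl^SX.
\end{equation}
It sends $G^-\times X_S$ to $G^-\times X$. We claim that these cells generate the cylinder freely, up to homotopy, and we need a relative form of this claim.

Let $Y\subset V$ be closed, $V\in\Theta$, and let $\nu$ be a ball lying in $Y$. Map $Y$ to $G$ by $\chi_\nu$, and denote by $Y\setminus\nu$ the preimage of $G^-$. It is the closed subpresheaf given by the cells whose support avoids $\nu$. The section $\nu\colon G\to Y$ embeds $\Cyl^SX$ in $Y\times_G\Cyl^SX$.

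\begin{theorem}\label{thkey}
For all $X\in\PP$ and $S\in\Theta$, the map
$$\big((Y\setminus\nu)\times X\big)\cup_{G^-\times X_S}(G\times X_S)\longrightarrow Y\times_G\Cyl^SX$$
is a Segal equivalence. In particular, taking $Y=V=G$, so is
\begin{equation}\label{eqkey}
(G^-\times X)\cup_{G^-\times X_S}(G\times X_S)\longrightarrow\Cyl^SX .
\end{equation}
\end{theorem}
The proof is in Appendix \ref{appA}.

\section{\sc Coherent transformations and the twisted product}\label{sec3}
Here we define the graph $\Cat_d^\coh(\k)$ and the twisted product, and compare the latter with the cartesian product.

\subsection{\sc Coherent transformations}\label{seccoh}
\subsubsection{\sc Cochains in sets}
Let $A,B$ be $d$-categories and $h\colon G^-\times A\to B$ a functor. Equivalently, $h$ is a pair $(\eta,\theta)$ of parallel $(d-1)$-morphisms of the $d$-category $\Fun(A,B)$. For a cell $c\colon u\to v$ of $A$, let $B_h(c)$ be the set of cells $h(\eta,u)\to h(\theta,v)$ of $B$. It depends only on the boundary $c^-\colon G^-\to A^-$.

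An {\it $S$-cochain with boundary $h$} is a function $\Psi$ which assigns to each $\sigma\colon S\to A$ an element $\Psi(\sigma)\in B_h(\sigma\omega_S)$. By \eqref{eqkey} and Lemma \ref{lemseg}(i),
\begin{equation}\label{eqcorep}
\{S\text{-cochains with boundary }h\}=\{\text{maps }\Cyl^SA\to B\text{ extending }h\}.
\end{equation}
So the $S$-cochains form a covariant functor of $S$.

Let us make this functor explicit. Let $\phi\colon S\to T$ and $x\colon T\to A$. Let $z$ be the central ball of $G[G]$, and put $\kappa=(\omega_T,\phi\omega_S)\colon G[G]\to T$. Then $(\phi_*\Psi)(x)$ is the composite of the $G[G]$-diagram in $B$ given by
\begin{equation}\label{eqcoface}
z\mapsto\Psi(x\phi),\qquad m\mapsto h(\chi_zm,\,x\kappa m)\quad\text{for the balls }m\ne z.
\end{equation}
To see this, consider the element $(\kappa,\phi)$ of the summand $z$ of $(\Cyl^ST)_{G[G]}$. Its total cell is $(\omega_T,\phi)$, its central ball is $(\phi\omega_S,\phi)$, and its other balls are $(\chi_zm,\kappa m)\in G^-\times T$. Their images under $\Cyl^ST\to\Cyl^SA\to B$ are, respectively, $(\phi_*\Psi)(x)$ and the cells in \eqref{eqcoface}. For $d=1$, this is the usual cosimplicial structure on Hochschild cochains.

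\subsubsection{\sc Enriched cochains}
Let $\VV$ be a bicomplete closed symmetric monoidal category, and define {\it $\VV$-$d$-categories} by iterated enrichment. Such a $C$ has an underlying $(d-1)$-category $C^-$, and an object $C(b)\in\VV$ for each boundary $b\colon G^-\to C^-$. The category of $\VV$-$d$-categories is closed symmetric monoidal, by iteration of [K, Sect.~2.3]. Denote its internal Hom by $\Fun(C,D)$.

A pair $(\eta,\theta)$ of parallel $(d-1)$-morphisms of $\Fun(C,D)$ is the same as an enriched functor $h\colon G^-\otimes C\to D$. With $D_h$ defined as above, set
\begin{equation}\label{eqcoh}
\coh^S(h)=\coh^S(\eta,\theta)=\prod_{\sigma\colon S^-\to C^-}\underline{\Hom}_\VV\Big(\bigotimes_{m\in\F(S)}C(\sigma m^-),\ D_h(\sigma\omega_S^-)\Big).
\end{equation}

We reduce identities in $\VV$ to identities in sets as follows. Call a lax symmetric monoidal functor $\Lambda\colon\VV\to\Sets$ a {\it test functor}. It turns $C$ into a $d$-category $\Lambda C$ with $(\Lambda C)^-=C^-$, and it turns $h$ into a functor $G^-\times\Lambda C\to\Lambda D$. By (P1) and evaluation, every element of $\Lambda\coh^S(h)$ defines an $S$-cochain with this boundary.

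\begin{lemma}\label{lemtest}
A morphism $\varphi\colon E_1\otimes\dots\otimes E_r\to E$ of $\VV$ is determined by the induced maps $\prod_j\Lambda E_j\to\Lambda E$, for all test functors $\Lambda$.
\end{lemma}
\begin{proof}
Take $\Lambda(-)=\{*\}\sqcup\coprod_{J\subset\{1,\dots,r\}}\VV(\bigotimes_{j\in J}E_j,-)$. Define the product of two elements to be their tensor product if their index sets are disjoint, and $*$ in all other cases. This is a test functor. The induced map sends $(\id_{E_1},\dots,\id_{E_r})$ to $\varphi$.
\end{proof}

By (P3), each ball of $T$ is used exactly once in \eqref{eqcoface}. So that formula defines a morphism $\phi_*\colon\coh^S(h)\to\coh^T(h)$ in $\VV$. By Lemma \ref{lemtest} and the case of sets, we get a functor $\coh(h)\colon\Theta\to\VV$.

Let $\Fun(h)\in\VV$ be the object of $d$-morphisms $\eta\to\theta$ in $\Fun(C,D)$. Composing the arguments in $C$ and then applying the evaluation $\Fun(C,D)\otimes C\to D$, we obtain morphisms
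$$j^S\colon\Fun(h)\to\coh^S(h).$$
In sets, $j^S$ is restriction along $\Cyl^SA\to G\times A$. Hence $\phi_*j^S=j^T$.

\subsubsection{\sc The totalization}
Let $\VV$ be the category of complexes of $\k$-modules. Fix a projective resolution $\epsilon\colon L\to\k$ of the constant functor, in the category of functors from $\Theta$ to $\k$-modules, placed in cohomological degrees $\le0$. Set
$$\Coh(h)=\Coh(\eta,\theta)=\underline{\Hom}_\Theta(L,\coh(h)).$$
These complexes form the top level of $\Cat_d^\coh(\k)$. The maps $j^S$ and $\epsilon$ give the canonical map $j\colon\Fun(h)\to\Coh(h)$ of Theorem \ref{thmain}(iii).

We prove Theorem \ref{thmain} for every choice of $L$. For $d=1$, the normalized chains of the simplices give the complexes of [Sh2].

For general $d$ one can take the iterated bar complex $L^d$. Here $L^0A=\k A$ for a set $A$. For a $d$-category $A$, the complex $L^dA$ is the total complex of the simplicial object
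$$n\mapsto\bigoplus_{a_0,\dots,a_n}L^{d-1}A(a_0,a_1)\otimes\dots\otimes L^{d-1}A(a_{n-1},a_n),$$
whose inner faces use the shuffle product and whose outer faces use the augmentation. If $A$ is a finite product of pasting diagrams, then so are its non-empty Homs. By induction, $L^dA$ then computes the homology of the poset of objects of $A$, which has a least element. As a graded functor on $\Theta$, $L^d$ is the sum of the representables $\k\Theta(S,-)$, so it is a projective resolution. With this choice $\Coh(h)$ is the product of shifted copies of the $\coh^S(h)$, one for each $S$, as in [PS].

\subsection{\sc The twisted product}
\subsubsection{\sc The construction}
First we make the cylinder cofibrant as a functor of $X$. The projective cofibrations in the category $\PP^\Theta$ of functors $\Theta\to\PP$ are generated by the maps $\Theta(Q,-)\times Z\to\Theta(Q,-)\times Z'$, for $Z\to Z'$ in a generating set of monomorphisms. The small object argument factors $G^-\times(-)\to\Cyl^S(-)$ in $\PP^\Theta$, functorially in $S$, as
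$$G^-\times(-)\longrightarrow\QCyl^S(-)\longrightarrow\Cyl^S(-),$$
a relative cell complex followed by an objectwise trivial fibration. Extend the middle term to $\PP$ by $\QCyl^SX=\int^{Q\in\Theta}\QCyl^S(Q)\times X_Q$.

Then $\QCyl^SX$ is built from $G^-\times X$ by pushouts along monomorphisms $X_Q\times Z\to X_Q\times Z'$. By the gluing lemma, $\QCyl^S$ is exact. By Lemma \ref{lemseg}(iv), the map $\QCyl^SX\to\Cyl^SX$ is a levelwise equivalence for every $X$. In particular, \eqref{eqcorep} holds for $\QCyl^S$ too.

\begin{defn}
Let $V\in\Theta$, and let $\bS=(S_\nu)_{\nu\in\F(V)}$ be a family of objects of $\Theta$. The {\it twisted product} $V\stimes^{\bS}X$ is the pushout of
$$V^-\times X\longleftarrow\coprod_{\nu\in\F(V)}G^-\times X\longrightarrow\coprod_{\nu\in\F(V)}\QCyl^{S_\nu}X .$$
\end{defn}

It is contravariant in $\bS$ and has a projection to $V\times X$. For $d=1$ and $V=[n]$, the cells \eqref{eqgen} play the role of the generators $\varepsilon(e_\nu;g_1,\dots,g_l)$ of $I_n\widetilde\otimes D$ in [Sh2]. By \eqref{eqcorep}, we have the following adjunction.

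\begin{prop}\label{propadj}
For $d$-categories $A,B$, a map $V\stimes^{\bS}A\to B$ is the same as a functor $y\colon V^-\times A\to B$ together with, for each $\nu\in\F(V)$, an $S_\nu$-cochain with boundary $y_\nu=y\circ(\nu^-\times\id)$.\qed
\end{prop}

\subsubsection{\sc The homotopy type}
\begin{theorem}\label{thtype}
Let $V\in\Theta$ and $X\in\PP$. Each projection $V\stimes^{\bS}X\to V\times X$ is a weak equivalence at every $R$ without balls, and
$$\hocolim_{\bS}\,V\stimes^{\bS}X\longrightarrow V\times X$$
is a Segal equivalence.
\end{theorem}
\begin{proof}
Up to levelwise equivalence we may replace $\QCyl$ by $\Cyl$. The value of the twisted product at $R$ then becomes
$$(V^-\times X)_R\sqcup\coprod_{\nu\in\F(V)}\ \coprod_{m\in\F(R)}X_{R[S_\nu]_m}.$$
This gives the first claim. By Lemma \ref{lemcyl} and the contractibility of $\Theta$, the homotopy colimit maps to $\Sp\,V\times X$ by a levelwise equivalence. It remains to show that $\Sp\,V\times X\to V\times X$ is a Segal equivalence. This is a variant of Rezk's theorem [R] that $\Theta_d$-spaces are cartesian; we derive it from Theorem \ref{thkey}.

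Let $Y,\nu$ be as in that theorem. By the theorem, by \eqref{eqkey}, and by the 2-out-of-3 property, the map
$$\big((Y\setminus\nu)\times X\big)\cup_{G^-\times X}\Cyl^SX\longrightarrow Y\times_G\Cyl^SX$$
is a Segal equivalence. Take the homotopy colimit over $S$. By Lemma \ref{lemcyl}, we find that
\begin{equation}\label{eqone}
\big((Y\setminus\nu)\cup V_\nu\big)\times X\longrightarrow Y\times X
\end{equation}
is a Segal equivalence.

Number the balls of $V$ as $\nu_1,\dots,\nu_n$. Let $Y_r$ be the closed subpresheaf given by the cells with support in $\{\nu_1,\dots,\nu_r\}$. The inclusion $(Y_{r-1}\cup\Sp\,V)\times X\to(Y_r\cup\Sp\,V)\times X$ is a pushout of the monomorphism \eqref{eqone} for $(Y_r,\nu_r)$. Since $Y_0=V^-$ and $Y_n=V$, we are done.
\end{proof}

\section{\sc The colored $(d+1)$-operad $\M$}\label{sec4}
Here we prove Theorem \ref{thcolored}. The conventions on operads are those of Appendix \ref{appB}.

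\subsection{}
A cofibrantly generated simplicial model category has a simplicially enriched fibrant replacement monad [BR]. Fix such a monad $\Fib$ for the Segal model structure. Thus $\Fib X$ is fibrant and the unit $X\to\Fib X$ is a Segal equivalence. Let $\mathscr A$ be the simplicial category of $\Fib$-algebras.

Let $U=[U_1,\dots,U_k]\in\Theta_{d+1}$, so that $\F(U)=\coprod_i\F(U_i)$. Put $\Pi U=U_k\times\dots\times U_1$, and regard $\omega_U$ as a cell of $\Pi U$. For a family $\bS=(S_\nu)_{\nu\in\F(U)}$ in $\Theta$, define a simplicial functor $W_U^{\bS}\colon\mathscr A\to\mathscr A$ by
\begin{equation}\label{eqW}
W_{[U_i]}^{\bS}(A)=\Fib(U_i\stimes^{\bS}A),\qquad W_U^{\bS}=W^{\bS}_{[U_k]}\circ\dots\circ W^{\bS}_{[U_1]}.
\end{equation}
For $k=0$ it is the identity. Restrictions of $\bS$ are denoted by the same letter, or omitted. The inclusions of $U_i^-\times A$ and the units of $\Fib$ give a natural map
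$$\iota_U\colon(\Pi U)^-\times A\to W_U^{\bS}(A).$$

\begin{defn}
For $T\in\Theta$, let $\M(U)(\bS;T)$ be the simplicial set of natural transformations
$$a\colon\QCyl^T(A)\to W_U^{\bS}(A)$$
of simplicial functors $\mathscr A\to\PP$, whose restriction to $G^-\times A$ is $\iota_U\circ(\omega_U^-\times\id)$.
\end{defn}

Since $A_Q=\Map_{\mathscr A}(\Fib Q,A)$, the enriched Yoneda lemma gives
\begin{equation}\label{eqyoneda}
\M(U)(\bS;T)=\Map_{G^-\times(-)/\PP^\Theta}\big(\QCyl^T(-),\ W_U^{\bS}(\Fib(-))\big),
\end{equation}
the mapping space in the category of diagrams under $G^-\times(-)$. In particular, it is small.

\subsection{\sc The operadic composition}
The simplicial endofunctors of $\mathscr A$ form a strict monoidal simplicial category (in a larger universe). Pushouts in $\PP$ and free algebras have simplicially enriched universal properties. Therefore the following constructions apply to simplices of every dimension.

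Let $f\colon V=[V_1,\dots,V_q]\to U$ be an active map in $\Theta_{d+1}$. It divides $U$ into blocks $U^{(i)}=[U_{f(i-1)+1},\dots,U_{f(i)}]$, and is given by functors $f_i\colon V_i\to\Pi U^{(i)}$. For $\nu\in\F(V_i)$, the diagram $U_{f\nu}$ is obtained from $U^{(i)}$ by replacing each column with a subdiagram. These inclusions induce a transformation $\inc\colon W_{U_{f\nu}}\to W_{U^{(i)}}$. The transformations $\inc$ are transitive and commute with the maps $\iota$.

Suppose we are given $\bT=(T_\nu)_{\nu\in\F(V)}$ and elements $b_\nu\in\M(U_{f\nu})(\bS;T_\nu)$. Define a natural map $V_i\stimes^{\bT}A\to W^{\bS}_{U^{(i)}}(A)$ as
$$\iota_{U^{(i)}}\circ(f_i^-\times\id)\ \text{ on }V_i^-\times A,\qquad\inc\circ b_\nu\ \text{ on }\QCyl^{T_\nu}A.$$
These agree on each $G^-\times A$, by the boundary condition on $b_\nu$. The target is a $\Fib$-algebra, so the map extends uniquely to a transformation $\theta_i\colon W^{\bT}_{[V_i]}\to W^{\bS}_{U^{(i)}}$ of endofunctors of $\mathscr A$. Denote the horizontal composite of $\theta_q,\dots,\theta_1$ by
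$$\langle f,b\rangle\colon W_V^{\bT}\to W_U^{\bS}.$$
By the naturality of the maps $\iota$,
\begin{equation}\label{eqiota}
\langle f,b\rangle\circ\iota_V=\iota_U\circ(f_q^-\times\dots\times f_1^-\times\id).
\end{equation}
For $a\in\M(V)(\bT;T)$, set
\begin{equation}\label{eqcomp}
a\circ_fb=\langle f,b\rangle\circ a .
\end{equation}
It lies in $\M(U)(\bS;T)$, by \eqref{eqiota} and because $f$ is active. Finally, a map $S\to T$ in $\Theta$ gives the unary operation $\QCyl^T\to\QCyl^S\to\Fib\,\QCyl^S$ in $\M([G])(S;T)$.

\begin{prop}\label{propoperad}
The composition \eqref{eqcomp} makes $\M$ a $\Theta$-colored $(d+1)$-operad.
\end{prop}
\begin{proof}
If $f=\id$ and the $b_\nu$ come from maps of $\Theta$, then $\langle f,b\rangle$ is the map given by the functoriality of $W_U^{\bS}$ in $\bS$. If $V=[G]$, then $\langle f,b\rangle$ restricts to $b$ on the cylinder. So composition with the unary operations from $\Theta$ is the evident functoriality of $\M(U)(\bS;T)$. This includes the unit axioms.

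For associativity, take active maps $V'\xrightarrow{g}V\xrightarrow{f}U$, elements $b_\mu$ of arities $V_{g\mu}$, and elements $c_\nu$ of arities $U_{f\nu}$, with matching colors. Let $f_\mu\colon V_{g\mu}\to U_{fg\mu}$ be the restriction of $f$. It suffices to prove that
$$\langle f,c\rangle\circ\langle g,b\rangle=\big\langle fg,\ (b_\mu\circ_{f_\mu}c)_\mu\big\rangle .$$
By the interchange law for natural transformations, both sides are horizontal composites over the columns of $V'$. So we may assume $V'=[V'_1]$. Then both sides are algebra maps out of a free algebra, and we compare them on $V'_1\stimes A$.

On $(V'_1)^-\times A$ they agree by \eqref{eqiota}. On the cylinder of $\mu$ they are $\langle f,c\rangle\circ\inc\circ b_\mu$ and $\inc\circ\langle f_\mu,c\rangle\circ b_\mu$. It remains to see that $\langle f,c\rangle\circ\inc=\inc\circ\langle f_\mu,c\rangle$. This may be checked on one column $V''\subset V_i$ of $V_{g\mu}$ at a time. There both maps restrict to $\iota_{U^{(i)}}\circ(f_i^-\times\id)$ on $(V'')^-\times A$, and to $\inc\circ c_\nu$ on the cylinder of each $\nu\in\F(V'')$.
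\end{proof}

\subsection{\sc The operad $\M$ is homotopically trivial}
Let $P$ be a $d$-category and $Y\to P$ a map in $\PP$. For $x\colon Q\to P$, denote by $Y_x$ the fiber of $Y_Q\to P_Q$ over $x$. Consider two conditions:
\begin{itemize}
\item[(A)] $Y_R\to P_R$ is a weak equivalence for every $R$ without balls;
\item[(B)] $Y_x\to\prod_{m\in\F(Q)}Y_{xm}$ is a weak equivalence for every $Q$ and every $x\colon Q\to P$.
\end{itemize}
Both are invariant under levelwise equivalences over $P$.

\begin{lemma}\label{lemAB}
Let $Y$ be injectively fibrant and satisfy {\rm(A)}. Then the fibers of $\Map(Q^-,Y)\to\Hom(Q^-,P)$ are contractible for all $Q\in\Theta$. Moreover, $Y$ is fibrant in the Segal model structure if and only if it satisfies {\rm(B)}.
\end{lemma}
\begin{proof}
The map $\Map(Z,Y)\to\Hom(Z,P)$ is a weak equivalence for every closed $Z\subset Q^-$. For $Z=Q_c$ this is (A). The general case follows by induction as in Lemma \ref{lemseg}(iii), since $\Map(-,Y)$ and $\Hom(-,P)$ turn unions into homotopy pullbacks.

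Now take $x\in P_Q=\Hom(\Sp\,Q,P)$. The fiber of $\Map(\Sp\,Q,Y)$ over $x$ is the pullback of
$$\Map(Q^-,Y)_{x^-}\longrightarrow\prod_m\Map(G^-,Y)_{(xm)^-}\longleftarrow\prod_mY_{xm},$$
where subscripts denote fibers. The left arrow is a map of contractible spaces, and the right one is a Kan fibration. So the pullback projects to $\prod_mY_{xm}$ by a weak equivalence, and the Segal condition becomes (B).
\end{proof}

\begin{theorem}\label{thcontr}
For all $U\in\Theta_{d+1}$ and $T\in\Theta$, the space $\hocolim_{\bS}\M(U)(\bS;T)$ is weakly contractible.
\end{theorem}
\begin{proof}
Let $U=[U_1,\dots,U_k]$. Set
$$Y_0=\Fib\,T,\quad Y_i^{\bS}=\Fib(U_i\stimes^{\bS}Y^{\bS}_{i-1}),\qquad P_0=T,\quad P_i=U_i\times P_{i-1}.$$
By Lemma \ref{lemseg}(i), the identity of $T$ and the projections of the twisted products extend uniquely to maps $Y_i^{\bS}\to P_i$, natural in $\bS$. They satisfy (A), by induction, Theorem \ref{thtype} and Lemma \ref{lemseg}(ii). As the $Y_i^{\bS}$ are fibrant, they satisfy (B).

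\smallskip
{\it Step 1. The map $\overline Y_i:=\hocolim_{\bS}Y_i^{\bS}\to P_i$ is a levelwise equivalence.}
Here $\bS$ runs over the colors of the balls of $U_1,\dots,U_i$. For $i=0$ the map is a Segal equivalence of fibrant objects. For $i>0$, the maps
$$\overline Y_i\longleftarrow\hocolim_{\bS}\,U_i\stimes^{\bS}Y^{\bS}_{i-1}\longrightarrow U_i\times\overline Y_{i-1}\longrightarrow P_i$$
are Segal equivalences over $P_i$. The first is induced by the unit of $\Fib$. For the second, take the homotopy colimit over the colors of $U_i$ first and apply Theorem \ref{thtype}. The third is a levelwise equivalence by induction. Hence $\overline Y_i\to P_i$ is a Segal equivalence.

By Lemma \ref{lemsift}, $\overline Y_i$ inherits (A) and (B). By Lemma \ref{lemAB}, an injectively fibrant replacement of $\overline Y_i$ over $P_i$ is fibrant in the Segal model structure. So is $P_i$. Therefore the Segal equivalence is a levelwise one.

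\smallskip
{\it Step 2. Let $\omega=(\omega_U,\omega_T)\colon G\to P_k$. There is a weak equivalence $\M(U)(\bS;T)\to(Y_k^{\bS})_\omega$, natural in $\bS$.}
Give $\PP^\Theta$ the projective model structure over the Segal one. Consider the diagram
$$H(Q)=(G^-\times Q)\cup_{G^-\times\Theta(T,Q)}\big(G\times\Theta(T,Q)\big).$$
Both $H$ and $\QCyl^T$ are cofibrant under $G^-\times(-)$. The map \eqref{eqkey} from $H$ to $\Cyl^T$ therefore lifts to a map $H\to\QCyl^T$ under $G^-\times(-)$. The lift does not involve $\bS$, and it is a weak equivalence by Theorem \ref{thkey}.

The diagram $W_U^{\bS}(\Fib(-))$ is fibrant. By \eqref{eqyoneda}, restriction to $H$ is a weak equivalence from $\M(U)(\bS;T)$ to the fiber of the Kan fibration
$$(Y_k^{\bS})_G\longrightarrow\Map(G^-,Y_k^{\bS})$$
over a vertex which lies over $\omega^-\colon G^-\to P_k$. By Lemma \ref{lemAB}, the part of the base lying over $\omega^-$ is contractible. By (P1), $\omega$ is the only cell of $P_k$ with boundary $\omega^-$, so the preimage of this part is $(Y_k^{\bS})_\omega$. Thus the inclusion of the fiber into $(Y_k^{\bS})_\omega$ is a weak equivalence.

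\smallskip
By Step 2, $\hocolim_{\bS}\M(U)(\bS;T)$ is equivalent to $(\overline Y_k)_\omega$. By Step 1, this space is contractible.
\end{proof}

\subsection{\sc The operad $\M$ acts on cochains}
\subsubsection{\sc The case of sets}
By Lemma \ref{lemseg}(i), a $d$-category $B$ is a $\Fib$-algebra in a unique way, and every map from a $\Fib$-algebra to $B$ is a map of algebras.

A {\it $U$-diagram} of $d$-categories consists of $A_0,\dots,A_k$ and of functors $y_i\colon U_i^-\times A_{i-1}\to A_i$. It defines a boundary $y_\nu$ for each $\nu\in\F(U)$. Composing the $y_i$ and restricting along $\omega_U^-$, we also get a total boundary $y_\omega\colon G^-\times A_0\to A_k$.

Let $\Psi_\nu$ be $S_\nu$-cochains with boundaries $y_\nu$. By Proposition \ref{propadj}, the data $(y,\Psi)$ amount to algebra maps $e_i\colon W^{\bS}_{[U_i]}(A_{i-1})\to A_i$. Applying them successively, we obtain $e\colon W_U^{\bS}(A_0)\to A_k$. For a vertex $a\in\M(U)(\bS;T)$, let $a(\Psi)$ be the $T$-cochain with boundary $y_\omega$ which corresponds to
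$$e\circ a\colon\QCyl^TA_0\to A_k .$$
As $A_k$ is discrete, it depends only on the class of $a$ in $\pi_0$.

This is an action of $\pi_0\M$. The unary operations from $\Theta$ act by the maps $\phi_*$, by definition. Let $f,b$ be as in \eqref{eqcomp}. The maps
$$W_{[V_i]}(A_{f(i-1)})\xrightarrow{\ \theta_i\ }W_{U^{(i)}}(A_{f(i-1)})\longrightarrow A_{f(i)}$$
correspond to the $V$-diagram induced from $y$ by $f$, with the cochains $b_\nu(\Psi)$. By the naturality of the $\theta_i$, their successive application is $e\circ\langle f,b\rangle$. Hence $(a\circ_fb)(\Psi)=a\big((b_\nu(\Psi))_\nu\big)$.

The action is natural in the following sense. Let $g_i\colon A_i\to A_i'$ be functors between two $U$-diagrams with cochains, which commute with the $y_i$ and satisfy $g_i\Psi_\nu(\sigma)=\Psi'_\nu(g_{i-1}\sigma)$. A map from $W_{[U_i]}(A_{i-1})$ to $A'_i$ is determined by its functor and its cochains, so the $g_i$ commute with the $e_i$. Therefore
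\begin{equation}\label{eqnat}
g_k\big(a(\Psi)(x)\big)=a(\Psi')(g_0x)\qquad\text{for all }x\colon T\to A_0.
\end{equation}

\subsubsection{\sc Universal formulas}
Set $\Gamma_0=T$. Let $\Gamma_i$ be the $d$-category obtained from $U_i^-\times\Gamma_{i-1}$ by freely adjoining a cell $\psi_\nu(\sigma)$ with boundary $(\nu,\sigma\omega_{S_\nu})^-$, for each $\nu\in\F(U_i)$ and each $\sigma\colon S_\nu\to\Gamma_{i-1}$. The $\Gamma_i$ form a $U$-diagram with cochains $\psi_\nu$. Put
$$t_a=a(\psi)(\id_T),\quad\text{a cell of }\Gamma_k .$$
For any $(A,y,\Psi)$ and any $x\colon T\to A_0$, there are unique functors $g_i\colon\Gamma_i\to A_i$ as above with $g_0=x$. By \eqref{eqnat},
\begin{equation}\label{equniv}
a(\Psi)(x)=g_k(t_a).
\end{equation}
So $t_a$ is a universal formula for the operation $a$.

This formula uses each variable exactly once. To state this precisely, let $\Gamma_i\to P_i=U_i\times\dots\times U_1\times T$ be the functor sending $\psi_\nu(\sigma)$ to the image of $(\nu,\sigma\omega_{S_\nu})$. It identifies $\Gamma_i^-$ with $P_i^-$. For a cell $t$ of $\Gamma_i$, define
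$$|t|\subset\F(U_i)\sqcup\dots\sqcup\F(U_1)\sqcup\F(T)$$
as the union of the supports of the components of its image in $P_i$. By (P3), the support of a composite is the disjoint union of the supports of the factors, and
\begin{equation}\label{eqsupp}
|\psi_\nu(\sigma)|=\{\nu\}\sqcup\coprod_{m\in\F(S_\nu)}|\sigma(m)|.
\end{equation}
The image of $t_a$ in $P_k$ has the boundary of $\omega=(\omega_U,\omega_T)$, so it equals $\omega$. Hence $|t_a|=\F(U)\sqcup\F(T)$.

\subsubsection{\sc The enriched case}
A $U$-diagram of $\VV$-$d$-categories is a sequence of enriched functors $y_i\colon U_i^-\otimes C_{i-1}\to C_i$.

\begin{theorem}\label{thaction}
For each such diagram and each $a\in\pi_0\M(U)(\bS;T)$, there is a unique morphism
$$a_*\colon\bigotimes_{\nu\in\F(U)}\coh^{S_\nu}(y_\nu)\longrightarrow\coh^T(y_\omega)$$
which induces $\Psi\mapsto a(\Psi)$ on the associated cochains, for every test functor. These morphisms define an action of $\pi_0\M$. Moreover,
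\begin{equation}\label{eqstrict}
a_*\circ\bigotimes_\nu j^{S_\nu}=j^T\circ\mathrm{comp},
\end{equation}
where $\mathrm{comp}\colon\bigotimes_\nu\Fun(y_\nu)\to\Fun(y_\omega)$ is the strict composition.
\end{theorem}
\begin{proof}
Fix $x\colon T^-\to C_0^-$. Put $E_m=C_0(xm^-)$ for $m\in\F(T)$, and $E_\nu=\coh^{S_\nu}(y_\nu)$ for $\nu\in\F(U)$. Let $\Lambda$ be a test functor, and choose elements $\xi_\beta\in\Lambda E_\beta$ for all $\beta\in\F(U)\sqcup\F(T)$. They give a functor $T\to\Lambda C_0$ and a family of cochains, hence functors $g_i\colon\Gamma_i\to\Lambda C_i$. The restrictions $g_i^-$ do not depend on $\Lambda$ or $\xi$.

We claim that for every cell $t$ of $\Gamma_i$ there is a morphism
$$\bigotimes_{\beta\in|t|}E_\beta\longrightarrow C_i(g_i^-t^-)$$
which induces $\xi\mapsto g_i(t)$ for all $\Lambda$. The claim holds for identity cells. It passes to composites, since the supports of the factors are disjoint and the compositions of $C_i$ are morphisms of $\VV$. So it is enough to treat generators, by induction on $i$.

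For $i=0$ the generators are the balls of $T$, and we take identity morphisms. For a cell $(u,t')$ of $U_i^-\times\Gamma_{i-1}$, compose the morphism for $t'$ with $y_i(u,-)$. For $\psi_\nu(\sigma)$, tensor $\id_{E_\nu}$ with the morphisms for the cells $\sigma(m)$, and evaluate the factor of \eqref{eqcoh} indexed by $g_{i-1}^-\sigma^-$. The source is the required one by \eqref{eqsupp}. This proves the claim.

Apply the claim to $t_a$. By adjunction it gives the component of $a_*$ indexed by $x$, and $a_*$ has the required property by \eqref{equniv}. Uniqueness follows from Lemma \ref{lemtest}. Since the axioms of an action hold in sets, uniqueness implies them in $\VV$.

By the same lemma, it suffices to check \eqref{eqstrict} in sets. Elements of the $\Fun(y_\nu)$ extend the $y_i$ to functors $U_i\times A_{i-1}\to A_i$. For the corresponding cochains, $g_i$ factors through $P_i$, by induction on $i$. So $g_k(t_a)$ is the image of $\omega$ under $\Pi U\times T\to\Pi U\times A_0\to A_k$. This is the value at $x$ of the cochain $j^T(\mathrm{comp})$.
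\end{proof}

Proposition \ref{propoperad} and Theorems \ref{thcontr} and \ref{thaction} prove Theorem \ref{thcolored}.

\section{\sc The dg $(d+1)$-operad $\OO_d$}\label{sec5}
\subsection{\sc The condensation}
Let $C_\bullet$ denote normalized chains with coefficients in $\k$, placed in degrees $\le0$. The shuffle map makes $C_\bullet$ lax symmetric monoidal, so $C_\bullet\M$ is a $\Theta$-colored dg operad. Set
$$\mathcal E_U(T)=\int^{\bS}C_\bullet\M(U)(\bS;T)\otimes\bigotimes_{\nu\in\F(U)}L(S_\nu),\qquad \OO_d(U)=\tau_{\le0}\,\underline{\Hom}_\Theta(L,\mathcal E_U).$$
Here $\tau_{\le0}$ is the subcomplex consisting of the negative degrees and the cocycles of degree $0$.

Let $f\colon V\to U$ be active, $o\in\OO_d(V)$, and $o_\nu\in\OO_d(U_{f\nu})$. Their composite is
$$L(T)\xrightarrow{\ o\ }\mathcal E_V(T)\xrightarrow{\ \id\otimes\bigotimes o_\nu\ }\int^{\bT}C_\bullet\M(V)(\bT;T)\otimes\bigotimes_\nu\mathcal E_{U_{f\nu}}(T_\nu)\longrightarrow\mathcal E_U(T),$$
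with the Koszul signs, where the last arrow is the composition in $C_\bullet\M$. The unit sends $l\in L(T)$ to $\id_T\otimes l$. This is the condensation of [BB]. The last arrow is well defined on the coends, and the operad axioms hold, by the associativity and unit axioms of $\M$.

\subsection{\sc Proof of Theorem \ref{thmain}}
(i) The functor $\bS\mapsto\bigotimes_\nu L(S_\nu)$ is a projective resolution of the constant functor on $\Theta^{\F(U)}$. Hence $\mathcal E_U(T)$ computes the homology of $\hocolim_{\bS}\M(U)(\bS;T)$. By Theorem \ref{thcontr}, the augmentation $\mathcal E_U(T)\to\k$ is a quasi-isomorphism for every $T$. Since $L$ is a bounded above complex of projectives,
$$\underline{\Hom}_\Theta(L,\mathcal E_U)\longrightarrow\underline{\Hom}_\Theta(L,\k)$$
is a quasi-isomorphism as well. The target lies in degrees $\ge0$, and its cocycles of degree $0$ are $\k\cdot\epsilon$, because $\Theta$ is connected. Applying $\tau_{\le0}$, we get a quasi-isomorphism $p\colon\OO_d(U)\to\k$.

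By construction, the composite $L\xrightarrow{o}\mathcal E_U\to\k$ equals $p(o)\epsilon$. The augmentation of $C_\bullet\M$ respects composition and units. So $p$ sends the unit to $1$, and the composite of $o$ with the $o_\nu$ to $p(o)\prod_\nu p(o_\nu)$. Thus $p$ is a map of operads.

\smallskip
(ii) Let $y$ be a $U$-diagram of dg $d$-categories, $\Psi_\nu\in\Coh(y_\nu)$, and $o\in\OO_d(U)$. Define $o(\Psi)\in\Coh(y_\omega)$ as
$$L(T)\xrightarrow{\ o\ }\mathcal E_U(T)\xrightarrow{\ \id\otimes\bigotimes\Psi_\nu\ }\int^{\bS}C_\bullet\M(U)(\bS;T)\otimes\bigotimes_\nu\coh^{S_\nu}(y_\nu)\longrightarrow\coh^T(y_\omega).$$
The last arrow is the action of Theorem \ref{thaction}, pulled back along the map of operads $C_\bullet\M\to\k\pi_0\M$. It is well defined and natural in $T$, because the unary operations from $\Theta$ act by the maps $\phi_*$.

The two sides of the associativity axiom both apply $o$, then the $o_\nu$, then the cochains. They differ only in the last step: one composes in $\M$ and then acts, and the other acts twice. They agree by Theorem \ref{thaction}. The unit acts as the identity.

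\smallskip
(iii) Let $\Psi_\nu=j(\alpha_\nu)$ with $\alpha_\nu\in\Fun(y_\nu)$. By \eqref{eqstrict}, the composite of the last two arrows in (ii) is the augmentation $\mathcal E_U(T)\to\k$, multiplied by $j^T(\mathrm{comp}(\alpha))$. Hence $o(\Psi)=p(o)\,j(\mathrm{comp}(\alpha))$.\qed

\subsection{\sc Proof of Corollary \ref{cordeligne}}
We use the main theorem of Barwick's paper [Bar]. It identifies $E_n$-algebras in a symmetric monoidal $\infty$-category $\mathscr C$ with algebras over the terminal $\infty$-operad over the operator category $\mathbf O^{(n)}$ of $n$-trees. The latter are the functors $\Theta_n^\op\to\mathscr C^\otimes$ which lie over $U\mapsto\F(U)_+$ and send the inclusions $U_c\subset U$ to inert morphisms.

Let $\Omega_\bullet$ be the polynomial differential forms on the simplices. In characteristic $0$, the functor $E\mapsto Z^0(E\otimes\Omega_\bullet)$ from complexes to Kan complexes is lax symmetric monoidal. It sends quasi-isomorphisms to weak equivalences and sends $\k$ to the discrete set $\k$. Applied to the Hom complexes, it presents the symmetric monoidal $\infty$-category $\mathscr C$ of complexes.

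Apply this functor to $p$, and let $\mathcal Q(U)$ be the fiber over $1$. Then $\mathcal Q$ is a $(d+1)$-operad in contractible Kan complexes, and it acts on $\Hoch_d(C)$. Its category of operators has the objects of $\Theta_{d+1}$, and the space of morphisms from $U$ to $V$ is
$$\coprod_{f\colon V\to U}\ \prod_{\nu\in\F(V)}\mathcal Q(U_{f\nu}).$$
This category is equivalent to $\Theta_{d+1}^\op$. The action defines a functor from it to $\mathscr C^\otimes$ over $U\mapsto\F(U)_+$. An inclusion labelled by operadic units goes to an inert morphism, so Barwick's theorem applies.\qed

\begin{remark}\label{remunits}
In an algebra over a pruned reduced operad, every arity with exactly one ball has a distinguished operation, the whiskering, and composites of whiskerings are whiskerings. For $d=2$, the evident whiskerings of cochains fail to have this property.

Let $A$ be the 2-category with a single non-identity morphism $f\colon X\to Y$. Let $B$ be obtained from $G^-\times A$ by freely adjoining cells $\psi_X\colon\eta_X\Rightarrow\theta_X$ and $\psi_Y\colon\eta_Y\Rightarrow\theta_Y$, where $\eta,\theta\colon F\Rightarrow F'$ is the tautological boundary. Pass to linear spans. The pair $(\psi_X,\psi_Y)$ is a cochain whose shape is the point.

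Regard $f$ as a transformation between two functors from the point to $A$. One can restrict the cochain along $Y$ and whisker by $F(f)$, or restrict it along $X$ and whisker by $F'(f)$. Both composites have the same arity, which has one ball. The results $\psi_Y\circ F(f)$ and $F'(f)\circ\psi_X$ are distinct, since they contain different free generators.
\end{remark}

\appendix

\section{\sc Proof of Theorem \ref{thkey}}\label{appA}
Both sides are exact functors of $X$, so by Lemma \ref{lemseg}(iv) we may take $X=T\in\Theta$. Put $B=(Y\setminus\nu)\times T$.

An element of $(Y\times_G\Cyl^ST)_R$ outside $B$ is a triple $(u,x,\sigma)$. Here $u\colon R\to Y$ satisfies $\nu\in|u(m)|$ for a unique ball $m$ of $R$, which we call {\it marked}; $x$ is a map $R\to T$; and $\sigma\colon S\to T$ factors through $T_{x(m)}$. Restriction along a map of $\Theta$ either preserves $\sigma$ or sends the triple into $B$. Hence the source and the target are both amalgamated sums, along the subobject $B$, of pieces indexed by $\sigma\in\Theta(S,T)$. By the gluing lemma, it suffices to treat one piece.

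Fix $\sigma$ and put $\gamma=\sigma(\omega_S)$. By (P2), the corresponding piece of the target is the subpresheaf $Z\subset Y\times T$ consisting of $B$ and of the pairs $(u,x)$ as above with $\gamma\in T_{x(m)}$. We have to show that the map
\begin{equation}\label{eqpiece}
B\cup_{G^-}G\longrightarrow Z
\end{equation}
given by the cell $(\nu,\gamma)$ is a Segal equivalence.

\smallskip
{\it Step 1. A contractible category.}
Let $I$ be the full subcategory of the category of elements of $Z$ formed by the elements $i=(R,u,x)$ not in $B$. It contains $i_0=(G,\nu,\gamma)$. Using insertion at the marked ball, define
$$i^+=\big(R[G],\ (u,\nu),\ (x,\gamma)\big).$$
The map $(u,\nu)\colon R[G]\to V$ lands in $Y$: it sends the total cell to $u(\omega_R)$, and $Y$ is closed. The central ball goes to $(\nu,\gamma)$. So $i^+$ belongs to $I$, and its marked ball is the central one.

By (P3), a morphism $\phi\colon i'\to i$ satisfies $m\in|\phi(m')|$ for the marked balls. It therefore induces $R'[G]\to R[G]$, and $i\mapsto i^+$ is a functor. The canonical maps $R\to R[G]\leftarrow G$ give natural transformations
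$$i\xrightarrow{\ \alpha_i\ }i^+\xleftarrow{\ \beta_i\ }i_0 .$$
In particular, $I$ is contractible.

\smallskip
{\it Step 2. $Z$ as a homotopy colimit.}
For $i=(R,u,x)$, the preimage of $B$ in $R$ is $R\setminus m$. Define a functor $\Phi\colon I\to\PP$ over $Z$ by
$$\Phi(i)=B\cup_{R\setminus m}R .$$
The map $\Phi(i_0)\to Z$ is \eqref{eqpiece}. For every $Q\in\Theta$ we have, naturally in $i$,
$$\Phi(i)_Q=B_Q\sqcup\coprod_{q\in Z_Q\setminus B_Q}I\big((Q,q),i\big).$$
The category $I$ is contractible, and so is the homotopy colimit of a corepresentable functor. Thus $\hocolim_I\Phi\to Z$ is a levelwise equivalence.

\smallskip
{\it Step 3. The maps $\Phi(\beta_i)$ and $\Phi(\alpha_{i_0})$ are Segal equivalences.}
Let $N=R[G]$, with central ball $z$. The map $\Phi(\beta_i)$ is a pushout of the inclusion $(N\setminus z)\cup N_z\subset N$. The source of this inclusion is closed and contains $\Sp\,N$. By Lemma \ref{lemseg}(iii), $\Phi(\beta_i)$ is a Segal equivalence.

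The map $(\id,\id)\colon G[G]\to G$ is a morphism $i_0^+\to i_0$, and it is a retraction of both $\alpha_{i_0}$ and $\beta_{i_0}$. By the 2-out-of-3 property, $\Phi(\alpha_{i_0})$ is a Segal equivalence.

\smallskip
{\it Step 4. Conclusion.}
Factor \eqref{eqpiece} as
$$\Phi(i_0)\xrightarrow{\ e\ }\hocolim_{i\in I}\Phi(i)\xrightarrow{\ \alpha\ }\hocolim_{i\in I}\Phi(i^+)\xrightarrow{\ \pi\ }Z .$$
By Step 2, $\pi\alpha$ is a Segal equivalence. By Step 3, $\beta$ is an objectwise Segal equivalence from a constant diagram to the diagram $i\mapsto\Phi(i^+)$. Since $I$ is contractible, it follows that $\Phi(i_0^+)\to\hocolim_i\Phi(i^+)$ is a Segal equivalence. Its composite with $\Phi(\alpha_{i_0})$ is $\alpha e$, which is therefore a Segal equivalence too. The weak equivalences of a model category have the 2-out-of-6 property, so $\pi\alpha e$ is a Segal equivalence.\qed

\section{\sc Batanin $(d+1)$-operads}\label{appB}
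We use the $d$-terminal $(d+1)$-operads of [Ba1,2], written in terms of pasting diagrams as in [T], [Sh2]. The category of $(d+1)$-trees is opposite to the category of active maps in $\Theta_{d+1}$ [Be1,2]. Under this duality, the fibers of an active map $f\colon V\to U$ are the diagrams $U_{f\nu}$, $\nu\in\F(V)$. By (P3), $\F(U)=\coprod_\nu\F(U_{f\nu})$.

\subsection{}
A {\it $d$-terminal $(d+1)$-operad} in a symmetric monoidal category consists of objects $\OO(U)$ for $U\in\Theta_{d+1}$, a unit $\mathbf 1\to\OO(G_{d+1})$, and compositions
$$\circ_f\colon\OO(V)\otimes\bigotimes_{\nu\in\F(V)}\OO(U_{f\nu})\longrightarrow\OO(U)$$
for all active $f\colon V\to U$. The unit is neutral for $f=\id_U$ and for $f=\omega_U\colon G_{d+1}\to U$. For active maps $V'\xrightarrow{g}V\xrightarrow{f}U$, one requires
$$(a\circ_gb)\circ_fc=a\circ_{fg}(b_\mu\circ_{f_\mu}c)_{\mu\in\F(V')},$$
where $f_\mu\colon V_{g\mu}\to U_{fg\mu}$ is the restriction of $f$. The dg operad all of whose components are $\k$ is denoted by $\k$.

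A {\it $\Theta$-colored} operad has components $\M(U)(\bS;T)$, with an input color $S_\nu\in\Theta$ for each ball and an output color $T\in\Theta$. Compositions are defined when the colors match. In addition, a functor is given from $\Theta$ to the category of operations of arity $G_{d+1}$, which is the identity on objects.

\subsection{}
By a {\it $(d+1)$-graph} we mean a possibly large $d$-category $\mathscr K$, together with an object $E(h)$ for each pair $h\colon G_{d+1}^-\to\mathscr K$ of parallel $d$-morphisms. A {\it $U$-diagram} is a functor $y\colon U^-\to\mathscr K$. It restricts to pairs $y_\nu$ and $y_\omega$ on the boundaries of the balls and of the total cell. An {\it action} of $\OO$ is a family of morphisms
$$\OO(U)\otimes\bigotimes_{\nu\in\F(U)}E(y_\nu)\longrightarrow E(y_\omega),$$
one for each $U$-diagram, compatible with the unit and with all the compositions $\circ_f$. In the colored case each $E(h)$ is a functor on $\Theta$, and the unary operations from $\Theta$ must act through this functor.

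In this paper, $\mathscr K$ has the enriched $d$-categories as objects, and $\mathscr K(C,D)=\Fun(C,D)^-$. A $U$-diagram in $\mathscr K$ is then a sequence of enriched functors $U_i^-\otimes C_{i-1}\to C_i$, as in Section \ref{sec4}.

\end{document}
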